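\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Fac}{Fac}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\am}{\mathcal{A}_m}
\newcommand{\tm}{\mathbf{t}_m}
\newcommand{\ab}{\mathsf{a}}
\newcommand{\bk}{\mathsf{b}^{(k)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short computation of the $k$-binomial complexity\\ of generalized Thue--Morse words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-binomial complexity of an infinite word counts its factors of each length, where two factors are identified if they contain every subsequence of length at most $k$ equally often. Golafshan, Rigo, and Whiteland determined this function for the Thue--Morse word on $m$ letters, for all $k$ and $m$, and thereby settled a periodicity conjecture of L\"u, Chen, Wen, and Wu.

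We give a short, self-contained proof of their formulae, for all lengths. To each factor we attach a polynomial that telescopes along the blocks of the morphism. Its derivative at $1$ shows that equivalent factors can differ only on a stretch of complete blocks, and its value at $1$ counts the classes. The proof also shows that the class of a factor is determined by the power sums of degree less than $k$ of the positions of each letter.
\end{abstract}

\section{Introduction}

The Thue--Morse word $01101001\cdots$ records the parity of the sum of the binary digits of $0,1,2,\ldots$. It is best known for avoiding overlaps, and it occurs in many other parts of mathematics \cite{AS}. Its version on $m$ letters is already implicit in Prouhet's work of 1851: if the integers $0,\ldots,m^k-1$ are sorted by their base-$m$ digit sum modulo $m$, then the $m$ classes have equal power sums in every degree less than $k$; see \cite{Lehmer,Wright}. In this paper we use the same power sums to compute the binomial complexities of these words.

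Fix $m\geqslant2$ and let $\am=\Z/m\Z$. An integer is read modulo $m$ whenever it is added to a letter. The \emph{generalized Thue--Morse word} $\tm=t_0t_1t_2\cdots$ is the fixed point starting with $0$ of the morphism
\[
\sigma\colon a\mapsto a\,(a+1)\cdots(a+m-1).
\]
Thus $t_{my+r}=t_y+r$ for $0\leqslant r<m$, and $t_i$ is the base-$m$ digit sum of $i$, taken modulo $m$. We write $t[i,j)$ for the factor $t_i\cdots t_{j-1}$, so that $\sigma(t[i,j))=t[mi,mj)$. The set of factors of length $n$ is $\Fac_n(\tm)$. The \emph{Parikh vector} $\Psi(u)$ of a word $u$ lists the numbers $|u|_a$ of occurrences of the letters $a\in\am$.

\begin{definition}[\cite{RS}]
Let $\binom uz$ be the number of ways to obtain the word $z$ as a subsequence of the word $u$. We say that $u$ and $v$ are \emph{$k$-binomially equivalent}, written $u\sim_kv$, if $\binom uz=\binom vz$ whenever $|z|\leqslant k$. The \emph{$k$-binomial complexity} of $\tm$ is
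\[
\bk(n)=\#\bigl(\Fac_n(\tm)/{\sim_k}\bigr).
\]
\end{definition}

In particular, $u\sim_1v$ means $\Psi(u)=\Psi(v)$. The function $\ab=\mathsf{b}^{(1)}$ is the \emph{abelian complexity} of $\tm$.

\subsection{Earlier results on generalized Thue--Morse words}

The factor complexity of $\tm$ is given by Starosta \cite{Starosta}, and the values $\ab(n)$ for $n\geqslant m$ by Chen and Wen \cite{CW}. Rigo and Salimov \cite{RS} proved that each function $\bk$ is bounded. Exact values were first obtained for $m=2$ and all $k$ by Lejeune, Leroy, and Rigo \cite{LLR}. The case $k=2$, $m\geqslant3$, $n\geqslant m^2$ is due to L\"u, Chen, Wen, and Wu \cite{LCWW}, who conjectured that $\bk$ is always ultimately periodic with period $m^k$.

Golafshan, Rigo, and Whiteland \cite{GRW} proved the conjecture by computing $\bk(n)$ for all $k$, $m$, and $n$. They also supplied the values $\ab(n)$ for $n<m$. To our knowledge, theirs is the only previous proof of the general case. It combines exact evaluations of binomial coefficients of iterated images under $\sigma$ with two long case analyses, one for $k=2$ and one for the induction on $k$.

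\subsection{Main results}

Let $k\geqslant2$ and put $q=m^{k-1}$. We give new proofs of the next three theorems, which are \cite[Thms.~1.11--1.13]{GRW}.

\begin{theorem}\label{thm:short}
The least length at which $\tm$ has two distinct $k$-binomially equivalent factors is $2q$. Hence $\bk(n)=\#\Fac_n(\tm)$ for $n<2q$.
\end{theorem}

For $\ell\geqslant1$ and $h=\min(\ell,m)$, set
\[
E(\ell)=m\bigl(1+h(m-1)\bigr),\qquad Y(\ell)=2E(\ell)-mh(h-1).
\]

\begin{theorem}\label{thm:all}
Let $n=\ell q+\mu$ with $\ell\geqslant2$ and $0\leqslant\mu<q$. Then
\[
\bk(n)=\begin{cases}
(q-1)E(\ell)+\ab(\ell),&\text{if }\mu=0;\\
(\mu-1)E(\ell+1)+(q-\mu-1)E(\ell)+Y(\ell),&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $n\geqslant m^k$, and write $n\bmod m^k=\nu m^{k-1}+\mu$ with $0\leqslant\nu<m$ and $0\leqslant\mu<m^{k-1}$. Then
\[
\bk(n)=(m^{k-1}-1)(m^3-m^2+m)+\begin{cases}
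\ab(m+\nu),&\text{if }\mu=0;\\
m,&\text{otherwise.}
\end{cases}
\]
In particular, $\bk$ has period $m^k$ from $n=m^k$ on.
\end{theorem}

Our argument also yields the following criterion, which we have not found in the literature. Positions in a word are numbered from $0$, and $0^0=1$.

\begin{theorem}\label{thm:moments}
Two factors $U,V$ of $\tm$ are $k$-binomially equivalent if and only if
\[
\sum_{j\,:\,U_j=a}j^d=\sum_{j\,:\,V_j=a}j^d\qquad\text{for all }a\in\am\text{ and }0\leqslant d<k.
\]
\end{theorem}

\section{Key Points of the Proof}\label{sec:key}

We work with a relation that is weaker than $\sim_k$ on arbitrary words and easier to handle. Let $(e_a)_{a\in\am}$ be the standard basis of $\Z^{\am}$. Divisibility of polynomials with vector coefficients is understood coordinate by coordinate.

\begin{definition}
For a word $U=U_0\cdots U_{n-1}$, let
\[
P_U(x)=\sum_{j=0}^{n-1}e_{U_j}x^j,\qquad
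D_U(x)=\sum_{j=0}^{n-1}\bigl(e_{U_j}x^j-e_{U_j+1}x^{j+1}\bigr).
\]
For $k\geqslant1$, we write $U\approx_kV$ if $(x-1)^k$ divides $P_U-P_V$.
\end{definition}

Since $P_U(1)=\Psi(U)$, the relations $\approx_1$ and $\sim_1$ coincide. In particular, $U\approx_kV$ implies $|U|=|V|$.

The sum defining $D_U$ telescopes along every block $\sigma(a)$. This gives a single identity, \eqref{eq:tel} below, which we use three times.
\begin{itemize}
\item Its derivative at $1$ shows that $\approx_2$-equivalent factors with different first letters and different last letters consist of complete blocks.
\item For such factors, it shows that removing one application of $\sigma$ turns $\approx_k$ into $\approx_{k-1}$. So the induction on $k$ needs no further computation.
\item Its value at $1$ parametrizes the Parikh vectors of the factors, and this gives the count.
\end{itemize}

Several ideas come from earlier work. The passage from subsequence counts to power sums of positions is standard in the reconstruction of words; see Krasikov and Roditty \cite{KR}. The second item above is a form of the generating function proof of Prouhet's theorem \cite{Lehmer}. The description of the classes in Proposition~\ref{pro:char}, and the reduction to factors that differ at both ends, are from \cite{GRW}, which extends \cite{LCWW}. The final count, according to the position modulo $q$, follows \cite{RSW,GRW}. Moreover, a coordinate of $D'_U(1)$ appears in \cite[Sect.~7]{GRW}, up to a term depending on $\Psi(U)$, as a sum of binomial coefficients used at the end of the case analysis for $k=2$.

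What is new is that this statistic suffices on its own (Lemma~\ref{lem:key}), that the whole induction can be run with $\approx_k$, and that $D_U(1)$ replaces the classification of the vertices of abelian Rauzy graphs. No result from the cited papers is assumed below.

\section{Preliminary Results}

The three lemmas of this section are known, and we include their short proofs. Splitting an occurrence of $z$ between two words gives
\begin{equation}\label{eq:prod}
\binom{uv}{z}=\sum_{z=z'z''}\binom u{z'}\binom v{z''},
\end{equation}
so $\sim_k$ is compatible with concatenation. The first lemma is a case of \cite[Prop.~3.9]{RSW}. The exchange argument in its proof is found in \cite{MMSSS,Whiteland}.

\begin{lemma}\label{lem:suff}
Let $k\geqslant1$. If $u\sim_1v$, then $\sigma^{k-1}(u)\sim_k\sigma^{k-1}(v)$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Assume the statement for $k$, and let $a,b$ be letters. As $\sigma(a)\sim_1\sigma(b)$, the words $A=\sigma^k(a)$ and $B=\sigma^k(b)$ satisfy $A\sim_kB$. Expand $\binom{AB}z$ by \eqref{eq:prod}, where $1\leqslant|z|\leqslant k+1$. Apart from $\binom Az+\binom Bz$, every term has $|z'|,|z''|\leqslant k$, and so is unchanged when $A$ and $B$ are exchanged. Hence $\sigma^k(ab)\sim_{k+1}\sigma^k(ba)$. This proves the statement for $k+1$, because $v$ is obtained from $u$ by exchanges of adjacent letters.
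\end{proof}

\begin{lemma}\label{lem:poly}
Let $k\geqslant1$, and let $U,V,y,z$ be words.
\begin{itemize}
\item[(i)] If $U\sim_kV$, then $U\approx_kV$.
\item[(ii)] If $yUz\approx_kyVz$, then $U\approx_kV$.
\end{itemize}
\end{lemma}

\begin{proof}
In coordinate $a$ of $P_U$, the coefficient of $(x-1)^d$ is
\begin{equation}\label{eq:taylor}
\sum_{j\,:\,U_j=a}\binom jd=\sum_{|w|=d}\binom U{wa}.
\end{equation}
Indeed, both sides count the ways to choose an occurrence of $a$ and $d$ positions to its left. This gives (i). For (ii), note that $|U|=|V|$, whence $P_{yUz}-P_{yVz}=x^{|y|}(P_U-P_V)$.
\end{proof}

The next lemma is \cite[Lem.~2]{CW}.

\begin{lemma}\label{lem:pairs}
For all letters $a,b$ and every $g\geqslant1$, there is $y\geqslant0$ with $t_y=a$ and $t_{y+g}=b$.
\end{lemma}

\begin{proof}
Let $y=c\,m^{N+1}+m^N-1$, where $0\leqslant c<m$ and $m^N\geqslant g$. Summing digits gives $t_y=c-N$ and $t_{y+g}=c+1+t_{g-1}$. Choose $c$ so that the second letter is $b$, and then $N$ so that the first is $a$.
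\end{proof}

\section{Discerning Non-Equivalent Factors}\label{sec:discern}

Coordinate $a$ of $D_U$ is coordinate $a$ of $P_U$ minus $x$ times coordinate $a-1$ of $P_U$. Therefore
\begin{equation}\label{eq:div}
U\approx_kV\quad\Longrightarrow\quad(x-1)^k\mid D_U-D_V.
\end{equation}

The word $\tm$ is the concatenation of the \emph{blocks} $t[my,my+m)=\sigma(t_y)$. Consider an occurrence $U=t[i,i+n)$ with $n\geqslant1$, and let $\sigma(a_1),\ldots,\sigma(a_c)$ be the blocks it meets. They cut $U$ into $c$ non-empty pieces, delimited by positions $0=r_0<r_1<\cdots<r_c=n$. Put $a=a_1$ and $b=a_c$. Let $\alpha$ be the first letter of $U$, and let $\beta-1$ be its last letter. Then
\begin{equation}\label{eq:ends}
\alpha=a+i,\qquad\beta=b+i+n.
\end{equation}

Inside a piece, each letter is the preceding letter plus $1$. So if the $d$th piece starts with $f$ and ends with $g-1$, its contribution to $D_U$ telescopes to $e_fx^{r_{d-1}}-e_gx^{r_d}$. Here $f=g=a_d$, except that $f=\alpha$ in the first piece and $g=\beta$ in the last. Summing over the pieces, we obtain
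\begin{equation}\label{eq:tel}
D_U(x)=(e_\alpha-e_a)+\sum_{d=1}^ce_{a_d}\bigl(x^{r_{d-1}}-x^{r_d}\bigr)+(e_b-e_\beta)\,x^n.
\end{equation}
Let $\Phi=\sum_{d=1}^c(r_d-r_{d-1})e_{a_d}$. The coordinates of $\Phi$ are non-negative and sum to $n$, and those indexed by $a$ and $b$ are positive. From \eqref{eq:tel} we read off
\begin{align}
D_U(1)&=e_\alpha-e_a+e_b-e_\beta,\label{eq:value}\\
-D_U'(1)&=\Phi+n(e_\beta-e_b),\label{eq:right}\\
nD_U(1)-D_U'(1)&=\Phi+n(e_\alpha-e_a).\label{eq:left}
\end{align}

\begin{example}
For $m=3$, the factor $U=t[1,8)=12\,|\,120\,|\,20$ meets $\sigma(0)$, $\sigma(1)$, and $\sigma(2)$. We have $\Phi=(2,3,2)$, $\beta=1$, and $b=2$, so $-D_U'(1)=(2,10,-5)$. The coordinate indexed by $\beta$ is at least $n=7$. This is how an incomplete last block reveals the last letter.
\end{example}

\begin{lemma}\label{lem:key}
Let $U=t[i,i+n)$ and $V=t[j,j+n)$ be non-empty, with $U\approx_2V$. If their last letters differ, then $m$ divides $i+n$ and $j+n$. If their first letters differ, then $m$ divides $i$ and $j$.
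\end{lemma}

\begin{proof}
We mark the data attached to $V$ with a tilde. By \eqref{eq:div}, the polynomials $D_U$ and $D_V$ have the same value and the same derivative at $1$. So \eqref{eq:right} gives
\[
\Phi+n(e_\beta-e_b)=\tilde\Phi+n(e_{\tilde\beta}-e_{\tilde b}).
\]
Suppose that $\beta\neq\tilde\beta$ and $m\nmid i+n$, and compare the coordinates indexed by $\beta$. By \eqref{eq:ends} we have $\beta\neq b$, so the coordinate on the left is at least $n$. The coordinate on the right is at most $0$ if $\beta=\tilde b$. If $\beta\neq\tilde b$, it is less than $n$, because $\tilde\Phi$ has sum $n$ and is positive at $\tilde b$. This is a contradiction. Thus $m\mid i+n$, and $m\mid j+n$ by symmetry.

The second assertion follows in the same way from \eqref{eq:left}, with $\alpha,a$ in place of $\beta,b$.
\end{proof}

\begin{proposition}\label{pro:rigid}
Let $k\geqslant1$ and $q=m^{k-1}$. Let $U=t[i,i+n)$ and $V=t[j,j+n)$ be non-empty, with different first letters and different last letters. If $U\approx_kV$, then $q$ divides $i$, $j$, and $n$, and
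\[
t[i/q,(i+n)/q)\sim_1t[j/q,(j+n)/q).
\]
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\geqslant2$. By Lemma~\ref{lem:key}, $m$ divides $i$, $j$, and $n$. So $U=\sigma(u)$ and $V=\sigma(v)$, where
\[
u=t[i/m,(i+n)/m),\qquad v=t[j/m,(j+n)/m).
\]
These words again have different first letters and different last letters. All pieces of $U$ and $V$ are complete blocks, so \eqref{eq:tel} becomes
\[
D_U(x)-D_V(x)=(1-x^m)\bigl(P_u(x^m)-P_v(x^m)\bigr).
\]
The left-hand side vanishes to order at least $k$ at $1$, by \eqref{eq:div}. The factor $1-x^m$ has a simple zero at $1$, and substituting $x^m$ for $x$ preserves the order of a zero at $1$. Hence $u\approx_{k-1}v$, and the induction hypothesis applied to $u$ and $v$ concludes the proof.
\end{proof}

\section{Recognizability and the Characterization of the Classes}

From now on, $k\geqslant2$ and $q=m^{k-1}$. We need the following known recognizability property (see \cite[Sect.~5]{GRW}), for which there is a direct proof.

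\begin{lemma}\label{lem:sync}
If $t[i,i+2q)=t[j,j+2q)$, then $i\equiv j\pmod q$.
\end{lemma}

\begin{proof}
For a non-zero integer $y$, let $\omega(y)$ be the largest $f$ such that $m^f\mid y$. Counting carries gives $t_y-t_{y-1}=1+\omega(y)$ in $\am$, for all $y\geqslant1$.

Suppose that $q\nmid j-i$, and let $f=\omega(j-i)$, so that $m^{f+1}\mid q$. By symmetry we may assume that $q\nmid i$. The open interval $(i,i+2q)$ then contains two multiples of $q$, and hence two consecutive multiples of $m^{f+1}$. One of the latter, say $y$, has $\omega(y)=f+1$. But $y'=y+j-i$ has $\omega(y')=f$. So $t_y-t_{y-1}\neq t_{y'}-t_{y'-1}$, contrary to the hypothesis.
\end{proof}

\begin{definition}
Cutting an occurrence $U=t[i,i+n)$ with $n\geqslant2q$ at the multiples of $q$, we get
\[
U=p\,\sigma^{k-1}(u)\,s,\qquad u=t\bigl[\lceil i/q\rceil,\lfloor(i+n)/q\rfloor\bigr),
\]
where $|p|=(-i)\bmod q$ and $|s|=(i+n)\bmod q$. The \emph{signature} of the occurrence is $(p,\Psi(u),s)$.
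\end{definition}

\begin{proposition}\label{pro:char}
Let $U=t[i,i+n)$ and $V=t[j,j+n)$. If $n<2q$, then $U\approx_kV$ holds only for $U=V$. If $n\geqslant2q$, the following are equivalent:
\begin{itemize}
\item[(a)] $U\sim_kV$;
\item[(b)] $U\approx_kV$;
\item[(c)] the two occurrences have the same signature.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:suff} gives (c)$\Rightarrow$(a), and Lemma~\ref{lem:poly}(i) gives (a)$\Rightarrow$(b). If $U=V$ and $n\geqslant2q$, then (c) holds by Lemma~\ref{lem:sync} and the injectivity of $\sigma$. It remains to show that $U\approx_kV$ and $U\neq V$ together imply $n\geqslant2q$ and (c).

Write $U=yU'z$ and $V=yV'z$, where $U'$ and $V'$ are non-empty, with different first letters and different last letters. Then $U'\approx_kV'$ by Lemma~\ref{lem:poly}(ii). By Proposition~\ref{pro:rigid}, $q$ divides $i+|y|$, $j+|y|$, and $|U'|$, and
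\[
U'=\sigma^{k-1}(u'),\qquad V'=\sigma^{k-1}(v'),\qquad u'\sim_1v'.
\]
As $u'\neq v'$, we have $|u'|\geqslant2$, so $n\geqslant2q$. The multiples of $q$ cut $U$ and $V$ at the same places, among which are both ends of $U'$ and $V'$. Hence $y=p\,\sigma^{k-1}(y')$ and $z=\sigma^{k-1}(z')\,s$, with the same words $p,y',z',s$ for both occurrences. The signatures are $(p,\Psi(y'u'z'),s)$ and $(p,\Psi(y'v'z'),s)$, and they are equal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:short} and~\ref{thm:moments}]
By Lemma~\ref{lem:poly}(i) and Proposition~\ref{pro:char}, equivalent factors shorter than $2q$ are equal. The words $\sigma^{k-1}(01)$ and $\sigma^{k-1}(10)$ have length $2q$, are factors by Lemma~\ref{lem:pairs}, and are equivalent by Lemma~\ref{lem:suff}. This proves Theorem~\ref{thm:short}.

The same two results show that $\sim_k$ and $\approx_k$ agree on all factors. Theorem~\ref{thm:moments} now follows from the left-hand side of \eqref{eq:taylor}, since the polynomials $\binom jd$ and $j^d$ in $j$, for $0\leqslant d<k$, span the same space.
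\end{proof}

\section{Counting the Classes}

For $\ell\geqslant1$, let $w=w_0\cdots w_\ell$ range over $\Fac_{\ell+1}(\tm)$, and define
\[
\mathcal E(\ell)=\{(w_0,\Psi(w),w_\ell)\},\qquad
\mathcal L(\ell)=\{(w_0,\Psi(w))\},\qquad
\mathcal R(\ell)=\{(\Psi(w),w_\ell)\}.
\]
In the language of \cite{RSW,GRW}, $\mathcal E(\ell)$ corresponds to the edge set of the abelian Rauzy graph of order $\ell$. Coordinate $a$ of $D_w(1)$ is $|w|_a-|w|_{a-1}$. So, for words of a given length, $D_w(1)$ and $\Psi(w)$ determine each other, and we may count the former.

\begin{lemma}\label{lem:param}
Let $\ell\geqslant1$ and $h=\min(\ell,m)$. Let $\alpha,\beta$ be letters, and put $\gamma=\alpha+\ell+1$. On the factors $w$ of length $\ell+1$ that start with $\alpha$ and end with $\beta-1$, the values taken by $D_w(1)$ are exactly
\begin{equation}\label{eq:param}
e_\alpha-e_a+e_{a+\beta-\gamma}-e_\beta,\qquad a\in\{\alpha+1,\ldots,\alpha+h\}.
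\end{equation}
\end{lemma}

\begin{proof}
Take an occurrence of $w$, with the notation of Section~\ref{sec:discern}. By \eqref{eq:ends} we have $b-a=\beta-\gamma$, so \eqref{eq:value} is the vector in \eqref{eq:param}. If the occurrence meets at least two blocks, its first piece has length $r\in\{1,\ldots,h\}$, and $a=\alpha+r$. If it lies in one block, then $b=a$ and $\beta=\gamma$, and the vector does not depend on $a$.

Conversely, let $a=\alpha+r$ with $1\leqslant r\leqslant h$, and let $g=\lfloor(m-r+\ell)/m\rfloor\geqslant1$. Lemma~\ref{lem:pairs} provides $y$ with $t_y=a$ and $t_{y+g}=a+\beta-\gamma$. The factor of length $\ell+1$ at position $my+m-r$ starts in the block $\sigma(t_y)$ and ends in the block $\sigma(t_{y+g})$. By \eqref{eq:ends} and \eqref{eq:value}, it has the required first and last letters and gives the required vector.
\end{proof}

\begin{proposition}\label{pro:count}
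For $\ell\geqslant1$, we have $\#\mathcal E(\ell)=E(\ell)$ and $\#\mathcal L(\ell)=\#\mathcal R(\ell)=Y(\ell)/2$. Moreover, for $n\geqslant m$, the value $\ab(n)$ depends only on $n\bmod m$.
\end{proposition}

\begin{proof}
We count the vectors \eqref{eq:param} in three ways.

\emph{Both $\alpha$ and $\beta$ fixed.} There is one vector if $\beta=\gamma$. For each of the other $m-1$ values of $\beta$, the difference $e_{a+\beta-\gamma}-e_a$ determines $a$, so there are $h$ vectors. Hence $\#\mathcal E(\ell)=m(1+h(m-1))=E(\ell)$.

\emph{Only $\alpha$ fixed.} If $\beta=\gamma$ or $a=\gamma$, then $e_{a+\beta-\gamma}-e_a-e_\beta$ equals $-e_\gamma$. Otherwise no cancellation occurs in this vector, so it differs from $-e_\gamma$, and it determines and is determined by the multiset $\{a,\beta\}$. There are $g=\min(\ell,m-1)$ admissible letters $a\neq\gamma$, and $m-1$ letters $\beta\neq\gamma$. A multiset arises twice exactly when it consists of two distinct letters among those $g$. So the number of vectors is
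\[
1+g(m-1)-\binom g2.
\]
This expression has the same value at $g=m-1$ and at $g=m$, so we may replace $g$ by $h$. Multiplying by $m$ gives $\#\mathcal L(\ell)=Y(\ell)/2$.

Complementing digits shows that $t_{m^N-1-i}=-t_i$ when $m\mid N$ and $0\leqslant i<m^N$. Thus the involution $w_0\cdots w_\ell\mapsto(-w_\ell)\cdots(-w_0)$ preserves the set of factors, and $\#\mathcal R(\ell)=\#\mathcal L(\ell)$.

\emph{Nothing fixed.} If $n=\ell+1\geqslant m$, every letter $a\neq\gamma$ is admissible in \eqref{eq:param}. Allowing $a=\gamma$ adds nothing, as it gives the same vector as $\beta=\gamma$. So $\ab(n)$ is the number of distinct vectors $e_\alpha-e_a+e_{a+\beta-\alpha-n}-e_\beta$ with $\alpha,a,\beta\in\am$, and this depends only on $n\bmod m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Proposition~\ref{pro:char}, $\bk(n)$ is the number of signatures $(p,\Psi(u),s)$ of occurrences $t[i,i+n)$. Fix $r=|p|\in\{0,\ldots,q-1\}$. This also fixes $|s|=(\mu-r)\bmod q$. Let
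\[
w=t\bigl[\lfloor i/q\rfloor,\lceil(i+n)/q\rceil\bigr).
\]
This is the word $u$, extended by one letter on the left if $p$ is non-empty, and by one letter on the right if $s$ is non-empty. Its length is determined by $r$. Every factor of that length arises as $w$, since $\lfloor i/q\rfloor$ is arbitrary.

The word $\sigma^{k-1}(a)$ is obtained by adding $a$ to every letter of $\sigma^{k-1}(0)$. Hence, if $p$ is non-empty, then $p$ and the first letter of $w$ determine each other. The same holds for $s$ and the last letter of $w$. The signatures with $|p|=r$ are therefore counted as follows.
\[
\begin{array}{c|c|c|c}
\text{case}&|s|&|w|&\text{number of signatures}\\
\hline
0=r=\mu&0&\ell&\ab(\ell)\\
0=r<\mu&\mu&\ell+1&\#\mathcal R(\ell)\\
0<r<\mu&\mu-r&\ell+2&\#\mathcal E(\ell+1)\\
0<r=\mu&0&\ell+1&\#\mathcal L(\ell)\\
\mu<r<q&q+\mu-r&\ell+1&\#\mathcal E(\ell)
\end{array}
\]
Summing over $r$ and applying Proposition~\ref{pro:count} gives the formula.
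\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $n=\ell q+\mu$ with $\ell\geqslant m$ and $\ell\equiv\nu\pmod m$. Hence
\[
E(\ell)=E(\ell+1)=m^3-m^2+m,\qquad Y(\ell)=E(\ell)+m,
\]
and $\ab(\ell)=\ab(m+\nu)$ by Proposition~\ref{pro:count}. Theorem~\ref{thm:all} now gives $(q-1)E(\ell)+\ab(m+\nu)$ if $\mu=0$, and $(q-2)E(\ell)+Y(\ell)=(q-1)E(\ell)+m$ otherwise.
\end{proof}

\end{document}
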